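\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aCM}{\mathbf{aCM}}
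\newcommand{\Ulr}{\mathbf{Ulr}}
\newcommand{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Toric representation type of smooth projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the toric representation type of every polarized smooth projective toric variety. Linear spaces, rational normal curves, the quadric surface, the cubic surface scroll and the Veronese surface in $\PP^5$ are toric-finite, the two quartic surface scrolls are toric-tame, and everything else is toric-wild. We also construct torus-equivariant Ulrich bundles on all polarized smooth toric surfaces. We show that a toric-wild surface or Veronese variety is always toric Ulrich-wild. The case of $\PP^2$ is a conjecture of Hong and Huh.
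\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\Ee$ on a polarized variety $(X,H)$ of dimension $n$ is arithmetically Cohen--Macaulay (aCM) if $\mathrm H^i(\Ee(tH))=0$ for all $t\in\ZZ$ and $0<i<n$. The size of the category of these bundles is measured by the representation type of $(X,H)$. Among arithmetically Cohen--Macaulay varieties, those of finite type were listed by Eisenbud and Herzog \cite{EHe}. Faenzi and Malaspina showed that the quartic surface scrolls are tame \cite{FM}, and Faenzi and Pons-Llopis proved wildness outside an explicit list \cite{FPL}.

If $X$ is toric with dense torus $T$, the same question can be asked for $T$-equivariant bundles. Wildness does not pass formally to this setting, since a large family of bundles may have few equivariant members. Hong and Huh \cite{HH1} defined the toric representation type and proved that $(\PP^2,\Oo_{\PP^2}(d))$ is toric-finite for $d\le2$ and toric-wild for $d\ge3$. For $d=3,4$ they obtained wildness already among Ulrich bundles, and they conjectured the same for all $d>4$. In the sequel \cite{HH2} they found the toric representation type of projective bundles over $\PP^1$, with any polarization.

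Our main result treats all smooth projective toric varieties and all polarizations. We write $S(a_1,\dots,a_n)$ for the scroll $\PP(\bigoplus\Oo_{\PP^1}(a_i))$, $a_i\geq 1$, with its tautological polarization.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective toric variety of dimension $n\ge1$, and let $H$ be an ample divisor. Then $(X,H)$ is
\begin{enumerate}
\item toric-finite if it is $(\PP^n,\Oo(1))$, $(\PP^1,\Oo(d))$, $(\PP^2,\Oo(2))$, $S(1,1)$ or $S(1,2)$;
\item toric-tame, with finitely many classes of indecomposables in each rank, if it is $S(2,2)$ or $S(1,3)$;
\item toric-wild in every other case.
\end{enumerate}
\end{theorem}

The varieties in (1) and (2) have minimal degree, and for varieties of minimal degree the theorem follows from \cite{EHe,FM,HH1,HH2}. What is new is that all the others are toric-wild. As in \cite{DT,FPL}, we obtain aCM bundles as syzygies. The linear sections used in those papers are not $T$-invariant, so we start instead from modules supported at one fixed point of $T$. Passing to the $n$-th syzygy loses no information as long as this point lies in the span of the remaining points of a general zero-dimensional linear section through it. This fails only in minimal degree; see Lemma \ref{ext}. Projective normality of $X$ is not needed.

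Our second result proves the conjecture of \cite{HH1} and extends it in two directions.

\begin{theorem}\label{ulrich}
Let $(X,H)$ be as in Theorem \ref{main}, and assume that $X$ is a surface or a projective space. Then $(X,H)$ carries a toric Ulrich bundle, and it is toric Ulrich-wild unless it appears in Theorem \ref{main}\,(1) or (2). In particular, $(\PP^n,\Oo_{\PP^n}(d))$ is toric Ulrich-wild if and only if $n,d\ge2$ and $(n,d)\ne(2,2)$.
\end{theorem}

Wildness comes from a numerical criterion, Proposition \ref{criterion}, which is a variant of the covering construction of \cite{HH2} that requires no knowledge of torus weights. On $\PP^n$ we apply it to the homogeneous Ulrich bundle of Eisenbud, Schreyer and Weyman \cite{ESW}.

On a general toric surface the main difficulty is to find one equivariant Ulrich bundle. Ordinary Ulrich bundles exist by \cite{Cas}, but they are built from general points. We use Hall's marriage theorem to reduce the problem to a system of isoperimetric inequalities on the polygon of $H$, whose unknowns are Laurent polynomials. We then solve this system with the local-global principle for positivity of Einsiedler, Mouat and Tuncel \cite{EMT}.

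Section 2 contains the definitions and the numerical criterion. Section 3 deals with scrolls and Veronese varieties, and Section 4 completes the proof of Theorem \ref{main}. In Section 5 we construct toric Ulrich bundles on surfaces. Section 6 finishes the proof of Theorem \ref{ulrich} and states the question that remains open in higher dimension.

\section{Preliminaries}

Throughout, $(X,H)$ is as in Theorem \ref{main}, with $H$ a $T$-invariant divisor. It is very ample, because $X$ is smooth and toric. Our reference for toric geometry is \cite{CLS}. Let $M$ be the character lattice of $T$, and let $\CC_m$ be the character $m\in M$. A \emph{toric bundle} is a $T$-equivariant vector bundle. The groups $\Hom_T$ and $\Ext^1_T$ are the $T$-invariant parts of $\Hom$ and $\Ext^1$.

We denote by $\aCM_T(X,H)$ the category of toric aCM bundles, and write $\Ee\sim_H\Ff$ if $\Ff\cong_T\Ee(qH)\otimes\CC_m$ for some $q\in\ZZ$ and $m\in M$. Put $\Lambda=\CC\langle x,y\rangle$, and let $\md\Lambda$ be the category of finite-dimensional $\Lambda$-modules.

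\begin{definition}[\cite{HH1}]
The pair $(X,H)$ is \emph{toric-finite} if $\aCM_T(X,H)$ has finitely many indecomposables modulo $\sim_H$. It is \emph{toric-tame} if it is not toric-finite and, in each rank, the indecomposables modulo $\sim_H$ lie in finitely many algebraic families of dimension at most one. It is \emph{toric-wild} if there is a \emph{representation embedding}, that is, a $\CC$-linear exact functor
\[
\Phi:\md\Lambda\longrightarrow\aCM_T(X,H)
\]
which preserves indecomposability and for which $\Phi(W)\sim_H\Phi(W')$ implies $W\cong W'$. It is \emph{toric Ulrich-wild} if $\Phi$ can be chosen with values in Ulrich bundles.
\end{definition}

A toric-wild pair has uncountably many classes of indecomposables, so the three conclusions of Theorem \ref{main} exclude one another. The next lemma is well known; cf.\ \cite{Kly}.

\begin{lemma}\label{linearization}
An equivariantly indecomposable toric bundle $\Ee$ is indecomposable as a vector bundle, and its equivariant structure is unique up to isomorphism and a character twist.
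\end{lemma}

\begin{proof}
The quotient of $\End(\Ee)$ by its radical is a product of matrix algebras, on which $T$ acts, in suitable bases, by conjugation with diagonal matrices. Unless this quotient is $\CC$, it contains a nontrivial invariant idempotent, which lifts to $\End_T(\Ee)$. This proves the first assertion.

Let $f:\Ee\to\Ff$ be an ordinary isomorphism to a toric bundle, with inverse $g$. Decomposing into weights gives $1=\sum_m g_{-m}f_m$ in the local ring $\End_T(\Ee)$. Hence some $f_m$ is an isomorphism.
\end{proof}

Twists are handled by the determinant argument of \cite{HH1}.

\begin{lemma}\label{twist}
Let $\Phi:\md\Lambda\to\aCM_T(X,H)$ be a $\CC$-linear exact functor that preserves indecomposability and reflects equivariant isomorphism classes. Suppose that $\Phi(W)$ has the rank and equivariant determinant of $\Ff^{\oplus\dim W}$ for a fixed toric bundle $\Ff\neq0$. Then $\Phi$ is a representation embedding.
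\end{lemma}

\begin{proof}
Let $\Phi(W')\cong_T\Phi(W)(qH)\otimes\CC_m$ with $W\ne0$. The ranks give $\dim W=\dim W'$. The determinants then show that a positive power of $\Oo_X(qH)\otimes\CC_m$ is equivariantly trivial. Thus $q=0$ and $m=0$.
\end{proof}

A bundle $\Ee$ is \emph{Ulrich} if $\mathrm H^\bullet(\Ee(-tH))=0$ for $1\le t\le n$. Let $\pi:X\to\PP^n$ be a finite linear projection. A coherent sheaf is an Ulrich bundle exactly when its direct image under $\pi$ is trivial \cite[\S2]{ESW}. Hence Ulrich bundles are aCM, have the same slope, and are closed under kernels, cokernels and extensions. The toric Ulrich bundles therefore form an abelian category $\Ulr_T(X,H)$ in which every object has finite length. We call its simple objects \emph{irreducible}.

We use the following classical fact \cite[Chapter XVIII]{SS}. If the Tits form of a finite acyclic quiver $\Gamma$ takes a negative value, then there is a fully faithful exact functor $G:\md\Lambda\to\Rep(\Gamma)$, given by tensoring with a bimodule that is free of finite rank over $\Lambda$. In particular, $G(W)$ has dimension vector $(\dim W)\,\delta$ for a fixed $\delta$.

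\begin{proposition}\label{criterion}
Let $\Aa$ and $\Bb$ be direct sums of irreducible toric Ulrich bundles, possibly equal. If
\[
\dim\Ext^1(\Bb,\Aa)>\dim\End(\Aa)+\dim\End(\Bb),
\]
then $(X,H)$ is toric Ulrich-wild.
\end{proposition}

\begin{proof}
Identify $M$ with $\ZZ^n$ and put $U=\bigoplus_{m\in\{1,\dots,N\}^n}\CC_m$. Every finite-dimensional $T$-module $E$ satisfies
\[
\dim(E\otimes U\otimes U^\vee)^T=N^n\dim E+O(N^{n-1}).
\]
After replacing $\Aa,\Bb$ with $\Aa\otimes U,\Bb\otimes U$ for large $N$, we may thus assume that the inequality holds for $\Ext^1_T$ and $\End_T$.

Write $\Aa=\bigoplus\Aa_i^{a_i}$ and $\Bb=\bigoplus\Bb_j^{b_j}$ for the isotypic decompositions in $\Ulr_T(X,H)$. Let $\Gamma$ be the bipartite quiver with sinks $i$, sources $j$, and one arrow $j\to i$ for each element $\xi$ of a basis of $\Ext^1_T(\Bb_j,\Aa_i)$. The inequality says that the Tits form of $\Gamma$ is negative at $(a_i,b_j)$, so there is a functor $G$ as above. No $G(W)$ has a simple direct summand. Indeed, such a summand would be of the form $G(W')$, so $\delta$ would be a unit vector and all one-dimensional $\Lambda$-modules would be isomorphic.

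Represent each $\xi$ by an invariant \v Cech cocycle on the standard affine cover of $X$. For $V\in\Rep(\Gamma)$, the cocycle $\sum_\xi\xi\otimes V_\xi$ defines an extension
\[
0\to\bigoplus_i\Aa_i\otimes V_i\to\Ee(V)\to\bigoplus_j\Bb_j\otimes V_j\to0 ,
\]
and $V\mapsto\Ee(V)$ is an exact functor to $\Ulr_T(X,H)$.

If $V$ has no simple summand, the left-hand term is the socle of $\Ee(V)$. Indeed, an irreducible subobject not contained in it projects isomorphically onto $\Bb_j\otimes v$ for some $0\ne v\in V_j$. The extension splits over $\Bb_j\otimes v$, so all arrows kill $v$, and $v$ spans a simple summand.

For such representations, every equivariant map $\Ee(V)\to\Ee(V')$ is therefore a map of extensions, and it induces a morphism $V\to V'$. This construction respects composition, and an endomorphism inducing zero has square zero. It follows that $W\mapsto\Ee(G(W))$ reflects isomorphism classes and preserves indecomposability. Lemma \ref{twist} applies.
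\end{proof}

Finally, let $M'$ be a lattice and $\LL=\RR[M']$ its Laurent polynomial ring, with monomials $\chi^m$. Let $\LL^+$ be the set of nonzero elements with nonnegative coefficients. Let $y$ be a real linear form on $M'$ and $g=\sum g_m\chi^m\in\LL$. We put $g(e^{-y})=\sum g_me^{-y(m)}$. If $g\neq0$, its \emph{order} is $\min\{y(m):g_m\ne0\}$, and $\init_y(g)$ is the sum of the terms that attain this minimum. The following is \cite[Theorem 1.3]{EMT}; see also \cite[Theorem 3.8]{Don} for a generalization formulated in the same way.

\begin{theorem}[Einsiedler--Mouat--Tuncel]\label{emt}
An $\LL$-submodule $\mathcal M\subseteq\LL^k$ meets $(\LL^+)^k$ provided that the following two conditions hold.
\begin{enumerate}
\item For every $y$ there is $g\in\mathcal M$ with $g_i(e^{-y})>0$ for all $i$.
\item For every $y\ne0$ there is $g\in\mathcal M$ with $\init_y(g_i)\in\LL^+$ for all $i$.
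\end{enumerate}
\end{theorem}

\section{Scrolls and Veronese varieties}

The pair $(X,H)$ has \emph{minimal degree} if $h^0(\Oo_X(H))=H^n+n$. The next result is known \cite{EHe,FM,HH1,HH2}; we include the short argument for completeness.

\begin{proposition}\label{minimal}
Theorem \ref{main} holds for pairs of minimal degree. Those that fall under (3) are toric Ulrich-wild.
\end{proposition}

\begin{proof}
By the theorem of del Pezzo and Bertini \cite{EHa}, $X$ is a linear space, a quadric, the Veronese surface in $\PP^5$, or a rational normal scroll, possibly a curve. Smooth quadrics of dimension at least three are not toric. The pairs in (1) have finitely many indecomposable aCM bundles up to twist \cite{EHe}, so they are toric-finite by Lemma \ref{linearization}.

Let $X=S(a_1,\dots,a_n)$ with $n\ge2$, degree $e=\sum a_i$ and fibre $F$. The line bundles $\Aa=\Oo_X(H-F)$ and $\Bb=\Oo_X((e-1)F)$ are Ulrich, and
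\begin{equation}\label{scroll}
\Ext^1(\Bb,\Aa)=\bigoplus_i\mathrm H^1(\Oo_{\PP^1}(a_i-e))
\end{equation}
has dimension $(n-1)e-n$. This is at least $3$ unless $n=2$ and $e\le4$. Outside these cases Proposition \ref{criterion} applies.

There remains the case $n=2$, $e=4$. By \cite{FM}, all but finitely many indecomposable aCM bundles, up to twist, are Ulrich, and each Ulrich bundle is an extension $0\to\Aa^a\to\Ee\to\Bb^b\to0$. We have $\Hom(\Aa,\Bb)=\Hom(\Bb,\Aa)=0$. Thus the subbundle is $\Aa\otimes\Hom(\Aa,\Ee)$, and toric Ulrich bundles correspond to $M$-graded representations of the Kronecker quiver, whose two arrows carry the weights of \eqref{scroll}. These two weights are distinct. The graded representations are therefore representations of a disjoint union of infinite zigzag quivers of type $A$, and the indecomposable ones correspond to finite intervals. Up to characters, their number in each rank is finite and nonzero. Together with Lemma \ref{linearization}, this proves (2).
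\end{proof}

\begin{proposition}\label{veronese}
The pair $(\PP^n,\Oo_{\PP^n}(d))$ carries a toric Ulrich bundle. It is toric Ulrich-wild if $n,d\ge2$ and $(n,d)\ne(2,2)$.
\end{proposition}

\begin{proof}
Let $\Qq=T_{\PP^n}(-1)$. For $\mu=(\mu_1\ge\dots\ge\mu_n)$, consider the sequence $(\mu_1+n,\dots,\mu_n+1,0)$. By Bott's theorem, the Schur bundle $S_\mu\Qq$ is acyclic if this sequence has a repetition. Otherwise its only cohomology lies in the degree given by the number of negative entries. It is the irreducible $\mathrm{GL}_{n+1}$-module whose highest weight is the sorted sequence minus $(n,\dots,1,0)$.

As in \cite[\S5]{ESW}, put $\Ee=S_\lambda\Qq$ with $\lambda=(d-1)(n,n-1,\dots,1)$. The sequence for $\Ee(-td)$ is $d\,(n-t,\dots,1-t,0)$, so $\Ee$ is a toric Ulrich bundle. It is stable by \cite{Ram}. Hence it is irreducible and $\End(\Ee)=\CC$. By Proposition \ref{criterion} it suffices to show that $h^1(\Ee\otimes\Ee^\vee)\ge3$.

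If $n=2$ and $d\ge3$, the Clebsch--Gordan formula shows that $S_{(2,-2)}\Qq$ is a summand of $\Ee\otimes\Ee^\vee$. Its $\mathrm H^1$ has highest weight $(2,-1,-1)$ and dimension $10$.

Let $n\ge3$ and $d\ge2$, and put $\mu=(1,1,0,\dots,0,-2)$. Pieri's rule gives
\[
(\wedge^2\Qq\otimes S^2\Qq^\vee)\oplus\Oo\;\cong\;S_\mu\Qq\oplus(\Qq\otimes\Qq^\vee).
\]
Since $\lambda$ is strictly decreasing, the same rule shows that $\Ee\otimes\Qq$ has $n$ irreducible summands, and that $\Ee\otimes\wedge^2\Qq$ and $\Ee\otimes S^2\Qq$ have $\binom n2$ summands in common. All these occur with multiplicity one. Thus $S_\mu\Qq$ occurs in $\Ee\otimes\Ee^\vee$ with multiplicity $\binom n2+1-n\ge1$. Its $\mathrm H^1$ has highest weight $(1,1,0,\dots,0,-1,-1)$, and so has dimension at least $n+1$.
\end{proof}

\section{Toric wildness}

In this section $(X,H)$ is not of minimal degree; in particular $n\ge2$. The ring $R=\bigoplus_{t\ge0}\mathrm H^0(\Oo_X(tH))$ is graded by $M\oplus\ZZ$, and \emph{degree} refers to the last coordinate. It is a normal semigroup ring, hence Cohen--Macaulay of dimension $n+1$. Sheafification identifies the $(M\oplus\ZZ)$-graded maximal Cohen--Macaulay $R$-modules with $\aCM_T(X,H)$. Morphisms of graded modules are required to preserve the full grading.

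Fix a $T$-fixed point $p$, with homogeneous ideal $\pp$. Let $x_0\in R_1$ be the monomial that does not vanish at $p$, and let $z_1,\dots,z_n$ be the toric coordinates at $p$. Then
\[
R\subseteq\CC[z][x_0],\qquad R[x_0^{-1}]=\CC[z][x_0^{\pm1}],\qquad R/\pp=\CC[x_0].
\]

\begin{lemma}\label{ext}
We have $\Ext^i_R(R/\pp,R)=0$ for $i<n$, and $\Ext^n_R(R/\pp,R)$ vanishes in degrees $\le1-n$.
\end{lemma}

\begin{proof}
Choose general elements $\theta_1,\dots,\theta_n\in\pp$ of degree one. Since $H$ is very ample, the first $n-1$ of them cut out a smooth curve $C$, on which $\theta_n$ cuts out a reduced divisor $Z\ni p$. They form a regular sequence, which gives the first assertion and an isomorphism
\[
\Ext^n_R(R/\pp,R)_j\cong\Hom_R\bigl(R/\pp,R/(\theta_1,\dots,\theta_n)\bigr)_{j+n}.
\]
The ring $R/(\theta_1,\dots,\theta_{n-1})$ has depth two, so it equals $\bigoplus_t\mathrm H^0(\Oo_C(tH))$. In particular $C$ is connected.

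If the second assertion fails, there are $i\in\{0,1\}$ and a section $s$ of $\Oo_C(iH)$ that vanishes on $Z-p$ but not at $p$. After multiplying by $x_0$ if necessary, we may take $i=1$. Then $s$ and $\theta_n$ give independent sections of $\Oo_C(H-Z+p)\cong\Oo_C(p)$, so $C\cong\PP^1$. It follows that $h^0(\Oo_X(H))=h^0(\Oo_C(H))+n-1=H^n+n$, contrary to our assumption.
\end{proof}

For $W\in\md\Lambda$ put $U=W\oplus W$. Let $U_0,\dots,U_4\subset U$ be $W\oplus0$, $0\oplus W$, and the graphs of $1$, $x$ and $y$. Consider the $M$-graded $\CC[z]$-submodule
\[
V(W)=\bigoplus_{i=0}^4U_i\,z_1^iz_2^{4-i}\ \oplus\bigoplus_{\substack{i,j\le4\\ i+j>4}}U\,z_1^iz_2^j
\ \subset\ U\otimes\CC[z]/(z_1^5,z_2^5,z_3,\dots,z_n).
\]
Each graded piece is mapped injectively to $Uz_1^4z_2^4$ by a monomial. A morphism $V(W)\to V(W')$ is therefore the same as a linear map $U\to U'$ respecting the five subspaces, that is, a $\Lambda$-linear map $W\to W'$.

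Regard $A(W)=V(W)\otimes\CC[x_0]$ as a graded $R$-module. The functor $A$ is exact, and inverting $x_0$ shows that it is fully faithful. The module $A(W)$ has a finite filtration whose quotients are shifts of $R/\pp$ by elements of $M$. Hence it is generated in degree zero, has depth one if $W\neq0$, and satisfies the vanishing statements of Lemma \ref{ext} in place of $R/\pp$.

Taking minimal syzygies is not an exact operation, so we first restrict to modules on which the Betti numbers are additive. Put
\[
\beta(W)=\sum_{i<n}\dim\Tor_i^R(A(W),\CC).
\]

\begin{lemma}\label{betti}
There are non-isomorphic simple $\Lambda$-modules $W_1,W_2$ with $\dim\Ext^1_\Lambda(W_2,W_1)\ge3$, and an integer $\beta_*$, such that $\beta(W)=\beta_*\dim W$ whenever all composition factors of $W$ are among $W_1,W_2$.
\end{lemma}

\begin{proof}
By the filtration above, the groups $\Tor_i^R(A(W),\CC)$ with $i<n$ lie in a finite range of degrees independent of $W$. Compute them in this range from a fixed resolution of $\CC$. The terms of the resulting complex are direct sums of copies of $W$, and its differentials are given by fixed matrices over $\Lambda$. Thus $\beta(W)=b\dim W-\rk D(W)$ for a fixed integer $b$ and a fixed matrix $D$ over $\Lambda$.

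For a general module of dimension $N$, the rank of $D(W)$ is a multiple of $N$; cf.\ \cite{IQS}. Indeed, by Amitsur's theorem the ring generated by two generic $N\times N$ matrices becomes a division algebra when its nonzero central elements are inverted \cite[\S3.2]{Row}. Over this division algebra, row and column operations bring $D$ to a diagonal matrix with entries $0$ and $1$.

Consequently the minimum of $\beta$ in dimension $N$ is $N\beta_N$ for an integer $\beta_N\ge0$, and it is attained on a dense open set. Let $\beta_*=\min_N\beta_N$. Since $\beta_{2N}\le\beta_N$, we have $\beta_*=\beta_N$ for some $N\ge2$. Two general modules $W_1,W_2$ of this dimension are simple and non-isomorphic, with $\beta(W_i)=N\beta_*$ and $\dim\Ext^1_\Lambda(W_2,W_1)=N^2\geq4$. If $W$ is filtered by them, the long exact sequence of $\Tor$ gives $\beta(W)\le\beta_*\dim W$. The reverse inequality holds by the choice of $\beta_*$.
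\end{proof}

\begin{theorem}\label{wild}
If $(X,H)$ is not of minimal degree, then it is toric-wild.
\end{theorem}

\begin{proof}
Choose independent classes $\xi_0,\xi_1,\xi_2\in\Ext^1_\Lambda(W_2,W_1)$. For $W\in\md\Lambda$ let $\widetilde W$ be the extension of $W_2\otimes_\CC W$ by $W_1\otimes_\CC W$ with class $\xi_0\otimes1+\xi_1\otimes x+\xi_2\otimes y$. Every map $\widetilde W\to\widetilde{W'}$ is a map of extensions, and it is determined by its two end maps. Comparing the coefficients of the $\xi_j$ shows that $W\mapsto\widetilde W$ is fully faithful.

Let $F'_\bullet$ and $F''_\bullet$ be the minimal graded free resolutions of $A(W_1)$ and $A(W_2)$. Represent $A(\xi_j)$ by maps $\varphi_j:F''_\bullet\to F'_{\bullet-1}$ that anticommute with the differentials. Then $F_\bullet(W)=(F'_\bullet\oplus F''_\bullet)\otimes_\CC W$, with differential
\[
\partial=\begin{pmatrix}\partial'\otimes1&\varphi_0\otimes1+\varphi_1\otimes x+\varphi_2\otimes y\\0&\partial''\otimes1\end{pmatrix},
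\]
is a free resolution of $A(\widetilde W)$ that is functorial in $W$. Let $\Omega^i(W)$ be the cokernel of $F_{i+1}(W)\to F_i(W)$. Thus $\Omega^0(W)=A(\widetilde W)$, and $\Omega^i(W)\subset F_{i-1}(W)$ for $i>0$. Lemma \ref{betti} gives $\sum_{i<n}\rk F_i(W)=\beta(\widetilde W)$. Hence $F_i(W)\to\Omega^i(W)$ is a minimal free cover for each $i<n$.

By the depth lemma, $\Omega^n(W)$ is maximal Cohen--Macaulay. Let $\Phi(W)\in\aCM_T(X,H)$ be its sheafification. There is a natural exact sequence
\begin{equation}\label{syz}
0\to\Omega'\otimes W\to\Omega^n(W)\to\Omega''\otimes W\to0,
\end{equation}
where $\Omega'$ and $\Omega''$ are the $n$-th syzygies of $A(W_1)$ and $A(W_2)$. These are nonzero because the $A(W_i)$ have grade $n$. In particular $\Phi$ is exact.

We claim that every morphism $g:\Omega^n(W)\to\Omega^n(W')$ induces a well-defined morphism $\bar g:\Omega^0(W)\to\Omega^0(W')$. A morphism $\Omega^i(W)\to\Omega^i(W')$ extends to $g_{i-1}:F_{i-1}(W)\to F_{i-1}(W')$ if its class in
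\[
\Ext^i_R\bigl(A(\widetilde W),F_{i-1}(W')\bigr)_0
\]
vanishes. By Lemma \ref{ext} this group is zero for $1\le i\le n$; for $i=n$ we use that $F_{n-1}(W')$ is generated in degrees $\ge n-1$. Descending induction gives $g_{n-1},\dots,g_0$ and $\bar g$.

To see that $\bar g$ is independent of the choices, suppose that $g=0$. Then the induced map on $\Omega^{n-1}(W)$ lifts to $F_{n-1}(W')$. Suppose that the induced map on $\Omega^i(W)$ lifts to $F_i(W')$, where $0<i<n$. By Lemma \ref{ext} the lift extends to $s:F_{i-1}(W)\to F_i(W')$. Then $g_{i-1}-\partial s$ vanishes on $\Omega^i(W)$, and so lifts the induced map on $\Omega^{i-1}(W)$. In the end $\bar g$ lifts to $F_0(W')$, and it is zero because $\Hom_R(A(\widetilde W),R)=0$. This proves the claim.

The assignment $g\mapsto\bar g$ is additive and respects identities and composition. Hence $\Phi$ reflects equivariant isomorphism classes. Let $W$ be indecomposable and let $e$ be an idempotent endomorphism of $\Omega^n(W)$. Then $\bar e$ is $0$ or $1$, and after replacing $e$ with $1-e$ we may assume that $\bar e=1$. By minimality of the covers, $e_0,\dots,e_{n-1}$ are successively automorphisms. So $e$ is an automorphism, and $e=1$. Thus $\Phi$ preserves indecomposability. By \eqref{syz} and Lemma \ref{twist} it is a representation embedding.
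\end{proof}

Theorem \ref{main} follows from Proposition \ref{minimal} and Theorem \ref{wild}.

\section{Toric Ulrich bundles on surfaces}

Now let $n=2$. Write $H=\sum a_\rho D_\rho$, and let $u_\rho$ be the ray generators. The polygon of $H$ is
\[
P=\{z\in M_\RR:\langle z,u_\rho\rangle\ge-a_\rho\text{ for all }\rho\}.
\]
Let $q$ be its number of sides. The lines $\langle z,u_\rho\rangle=k$ with $k\in\ZZ$ divide $M_\RR$ into an $M$-periodic cell complex. We call its closed cells of dimension $2$, $1$, $0$ \emph{chambers}, \emph{segments} and \emph{nodes}, and denote chambers by $\gamma$ and segments by $\eps$. A \emph{region} is a nonempty union of chambers contained in $P$. Let $M''\supseteq M$ be the lattice generated by the nodes. Put $M'=\frac1{q+2}M''$ and $\LL=\RR[M']$.

\begin{definition}
A \emph{weight} is an $\LL$-valued function $w$ on the chambers and segments such that $w(\sigma+m)=\chi^mw(\sigma)$ for $m\in M$. For a region $S$ put
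\[
f_w(S)=\sum_{\eps\subset S}w(\eps)-\sum_{\gamma\subset S}w(\gamma).
\]
We use the same notation for real-valued functions $w$.
\end{definition}

We need a weight for which $f_w$ vanishes on $P$ and is positive on all smaller regions. It is convenient to describe weights by boundary costs. Suppose that a \emph{cost} $\kappa(\eps,\nu)$ is given for each segment $\eps$ and each of its two unit normals $\nu$. Set
\[
w(\eps)=\kappa(\eps,\nu)+\kappa(\eps,-\nu),\qquad w(\gamma)=\sum_{\eps\subset\gamma}\kappa(\eps,\text{inner normal of }\gamma).
\]
The interior segments of a region cancel, and so
\begin{equation}\label{cost}
f_w(S)=\sum_{\eps\subset\partial S}\kappa(\eps,\text{outer normal of }S).
\end{equation}

The next two lemmas supply the two conditions of Theorem \ref{emt}. The first is a weighted inequality of Cheeger type. We prove it by a calibration, a standard method for such inequalities; cf.\ \cite{BNP}.

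\begin{lemma}\label{real}
For every linear form $y$ there is a real-valued function $w$, with $w(\sigma+m)=e^{-y(m)}w(\sigma)$ for $m\in M$, such that $f_w(P)=0$, $w(\eps)>0$ for all segments, and $f_w(S)>0$ for all regions $S\ne P$.
\end{lemma}

\begin{proof}
We use the costs $\kappa(\eps,\nu)=h_\Pi(\nu)\int_\eps e^{-y}ds$, where $h_\Pi$ is the support function of a two-dimensional convex polygon $\Pi$. They always give $w(\eps)>0$.

If $y=0$, take $\Pi=P$ and add $2\,\mathrm{area}(\gamma)$ to each $w(\gamma)$. The divergence theorem gives $f_w(S)=\int_{\partial S}(h_P(\nu)-z\cdot\nu)\,ds$. This is zero for $S=P$ and positive otherwise.

Let $y\ne0$. Complete it to coordinates $(x,y)$, which we take to be orthonormal. We call $y$ the height and $dx/dy$ the slope. Write $P=\{x_-(y)\le x\le x_+(y)\}$, and put $\ell=x_+-x_-$ and $L=\max\ell$. The function $\ell$ is concave. For $0\le t\le L$ let $[y_-(t),y_+(t)]=\{y:\ell(y)\ge t\}$ and $\Delta=y_+-y_-$. These functions are continuous and piecewise linear, and $\Delta$ is nonincreasing and positive on $[0,L)$.

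\smallskip\noindent\emph{Step 1: a differential equation.}
There are continuous, piecewise smooth functions $\alpha,\beta>0$ on $[0,L]$ such that
\begin{equation}\label{ode}
u'=\alpha\Delta',\quad v'=\beta\Delta',\qquad\text{where}\quad u=\beta(e^{y_+}-e^{y_-}),\quad v=\alpha(e^{-y_-}-e^{-y_+}).
\end{equation}
Indeed, this is a linear system in $(u,v)$, nonsingular where $\Delta>0$. A positive solution remains positive as $t$ decreases. If $\Delta(L)>0$, start from $\alpha(L)=\beta(L)=1$. If $\Delta(L)=0$, put $c=y_\pm(L)$ and use $\Delta$ as the variable near $t=L$. The system becomes
\[
\Delta\frac{du}{d\Delta}=(e^c+O(\Delta))\,v,\qquad\Delta\frac{dv}{d\Delta}=(e^{-c}+O(\Delta))\,u ,
\]
with analytic coefficients. This is a regular singular point with exponents $\pm1$. The larger exponent gives an analytic solution $(u,v)=\Delta\cdot(e^c,1)+O(\Delta^2)$, and we start from it.

Put $R(t,y)=\alpha(t)+\beta(t)e^y$ and $R_\pm(t)=R(t,y_\pm(t))$. Then $u=R_+-R_-$ and $v=e^{-y_-}R_--e^{-y_+}R_+$. In terms of $\omega_\pm=R_\pm'-\alpha y_\pm'$, the equations \eqref{ode} read $\omega_+=\omega_-$ and $e^{-y_+}\omega_+=e^{-y_-}\omega_-$. Therefore
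\begin{equation}\label{rpm}
R_\pm'=\alpha\,y_\pm'.
\end{equation}

\smallskip\noindent\emph{Step 2: the polygon $\Pi$.}
Let $r(y)=R(\ell(y),y)$. By \eqref{rpm} we have $r'=\alpha(\ell)$ where $\ell'\ne0$, while $r'=\beta(L)e^y$ where $\ell'=0$. So $r$ is strictly increasing; let $[r_{\min},r_{\max}]$ be its range. Moreover $R_\pm(t)=r(y_\pm(t))$. This is clear if $\ell(y_\pm(t))=t$. Otherwise $y_\pm$ is constant between $t$ and $\ell(y_\pm(t))$, and then so is $R_\pm$.

Put $I(t)=\int_0^t\alpha$. Choose $\xi_-(y)$ with $\xi_-'=r'x_-'$, and let $\xi_+=\xi_-+I(\ell)$. Then $\xi_+'=r'x_+'$. Define
\[
\Pi=\{(\xi,r(y)):\xi_-(y)\le\xi\le\xi_+(y)\}.
\]
At height $r(y)$ the boundary of $\Pi$ has the same slopes as that of $P$ at height $y$. So $\Pi$ is a convex polygon. If $k(h)$ denotes the length of its chord at height $h$, then $k(r(y))=I(\ell(y))$.

If $t\le\ell(y)$, then $R(t,y)$ lies between $r(y_-(t))$ and $r(y_+(t))$. Hence
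\begin{equation}\label{chord}
r_{\min}\le R(t,y)\le r_{\max},\qquad k(R(t,y))\ge I(t).
\end{equation}
Suppose that $y$ is not an extreme height of $P$. If $t<\ell(y)$, then $y_-(t)<y<y_+(t)$, and $\ell>t$ on this open interval; so all inequalities in \eqref{chord} are strict. The first two are also strict for $t=\ell(y)$.

\smallskip\noindent\emph{Step 3: the inequality.}
Let $t(y)$ be the length of the slice of a region $S$ at height $y$, and put
\[
\psi(y)=-e^{-y}\int_0^{t(y)}R(t,y)\,dt=-e^{-y}I(t(y))-\int_0^{t(y)}\beta .
\]
This function is piecewise smooth and vanishes below and above $S$. We compare its increments with $f_w(S)=\int_{\partial S}h_\Pi(\nu)e^{-y}ds$.

At a general height, a nonempty slice is a union of intervals $[p_i(y),p_i^*(y)]$. Estimate $h_\Pi$ from below using the two ends of the chord of $\Pi$ at height $R=R(t(y),y)$. The cost per unit height is then
\[
e^{-y}\sum_i\bigl(h_\Pi(1,-(p_i^*)')+h_\Pi(-1,p_i')\bigr)\ge e^{-y}\bigl(k(R)-R\,t'\bigr)\ge e^{-y}\bigl(I(t)-R\,t'\bigr)=\psi'.
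\]
Next, suppose that at height $y$ the horizontal parts of $\partial S$ with upward and downward outer normals have total lengths $\lambda_+$ and $\lambda_-$. Their cost is $e^{-y}(r_{\max}\lambda_+-r_{\min}\lambda_-)$. The function $t$ jumps by $\lambda_--\lambda_+$, so $\psi$ jumps by $e^{-y}R(\bar t,y)(\lambda_+-\lambda_-)$ for some $\bar t\le\ell(y)$. By \eqref{chord} the cost is at least this jump. Summing over all heights gives $f_w(S)\ge0$.

For $S=P$ all these estimates are equalities. Indeed, $R=r(y)$ and the slopes of $P$ and $\Pi$ match, and along a horizontal bottom or top side $R(\cdot,y)$ is constantly $r_{\min}$ or $r_{\max}$. If $S\ne P$, then either $0<t(y)<\ell(y)$ on an interval, or $\partial S$ has a horizontal part at a non-extreme height. In both cases one of the estimates is strict.
\end{proof}

\begin{lemma}\label{tropical}
For every linear form $y\ne0$ there is a weight $w$ such that $f_w(P)=0$, $\init_y w(\eps)\in\LL^+$ for all segments, and $\init_yf_w(S)\in\LL^+$ for all regions $S\ne P$.
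\end{lemma}

\begin{proof}
We keep the notation $x_\pm,\ell,L$. After a lattice translation, the left end of the lowest face of $P$ is the origin. Let $c$ be the largest height at which $\ell=L$. It is the height of a vertex of $P$. For a side $D$ put $h_D=\min_Dy$, and for a segment put $y(\eps)=\min_\eps y$. A non-horizontal side is a \emph{left} or \emph{right} side according as it lies on the graph of $x_-$ or $x_+$. With right derivatives, convexity gives
\begin{equation}\label{slopes}
\mathrm{slope}(D)\le x_-'(s)\le x_+'(s)\le\mathrm{slope}(D')
\end{equation}
whenever $D$ is a left side, $D'$ is a right side, and $h_D,h_{D'}\le s<c$.

Choose $\eta>0$ in $y(M')$ such that any two distinct numbers of the form $y(z)+y(z')$, with $z,z'$ nodes in $P$, differ by more than $(q+1)\eta$. This is possible if $y(M')$ is dense. If it is discrete, its positive generator works. Define
\[
o_D=\begin{cases}0&\text{if }h_D=0,\\-h_D+\eta&\text{if }0<h_D\le c,\\-c-j_D\eta&\text{if }h_D>c,\end{cases}
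\]
where $j_D\le q$ is the number of vertices of $P$ of height at most $h_D$. Then $o_D$ is a strictly decreasing function of $h_D$, and $o_D+h_D>0$ if $h_D>0$. Choose $m_D\in M'$ with $y(m_D)=o_D$, taking $m_D=0$ when $h_D=0$.

For an interval $J$ with ends in $M''$, let $[J]=\sum_{m\in J\cap M''}\chi^m$, where the two ends are counted with coefficient $\frac12$; put $[J]=0$ if $J$ is a point. This is additive under subdivision. Fix a side $B$ with $h_B=0$, horizontal if possible. Note that $c>0$ if $B$ is not horizontal. Put
\[
k_D=\chi^{m_D}[B]\quad(D\ne B),\qquad k_B=-\sum_{D\ne B}\chi^{m_D}[D].
\]
Each $k_D$, including $k_B$, has order $o_D$.

If $\nu$ is the outer normal of a side $D$, we say that $(\eps,\nu)$ has \emph{type} $D$ and put $\kappa(\eps,\nu)=k_D[\eps]$. This cost has order $y(\eps)+o_D$. For all other $\nu$ put $\kappa(\eps,\nu)=\chi^{m_*}[\eps]$, where $y(m_*)<-\max_Py$. All costs not of type $B$ lie in $\LL^+$.

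The associated weight satisfies $f_w(P)=\sum_Dk_D[D]=0$. The cost opposite to one of type $B$ has strictly smaller order, since a side opposite to $B$ has $h_D>0$. Hence $\init_yw(\eps)\in\LL^+$ for every $\eps$.

Let $S\ne P$ be a region, and put $y_0=\min_Sy$. The terms of type $B$ in \eqref{cost} have order at least $y_0$. We are therefore done if some term has order less than $y_0$, and we assume from now on that none does. Then every segment $\eps\subset\partial S$ has a type $D$, and $y(\eps)\ge y_0-o_D$. By the choice of $\eta$,
\begin{equation}\label{late}
y(\eps)\ge y_0+\min(h_D,c),\qquad\text{and}\qquad y(\eps)>y_0\ \text{ if }h_D>0.
\end{equation}
So, just above height $y_0$, the slices of $S$ are unions of intervals whose ends move parallel to the lowest left and right sides of $P$. Consider the limits $J$ of these intervals at height $y_0$.

\smallskip\noindent\emph{Case 1: every $J$ is shorter than the lowest face of $P$.}
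Then $B$ is horizontal. Let $\zeta$ be the monomial of the primitive vector of $M''$ that points to the right, and measure horizontal lengths in this unit. Let $B$ have length $a$, and let $J$ have left end $m$ and length $j<a$. The interval $J$ and the two segments rising from its ends contribute
\[
\tfrac12\chi^m(1+\zeta^j)[B]-\tfrac12(1+\zeta^a)[J]=\tfrac12\chi^m(1+\zeta)(\zeta^j+\dots+\zeta^{a-1})
\]
to the part of $f_w(S)$ of order $y_0$. Nothing else contributes in this order, so $\init_yf_w(S)\in\LL^+$.

\smallskip\noindent\emph{Case 2: some $J$ is at least as long as the lowest face of $P$.}
Let $m$ be its left end. For $0\le\theta\le1$ consider the path
\[
s\longmapsto m+\bigl((1-\theta)x_-(s)+\theta x_+(s),\,s\bigr).
\]
It lies in $S$ for small $s\ge0$. By \eqref{late}, a segment of $\partial S$ that meets height $y_0+s$ with $s<c$ has a type $D$ with $h_D\le s$. In particular $D$ is not a horizontal top side. By \eqref{slopes}, the path cannot cross this segment outwards. For all but finitely many $\theta$ the path avoids the nodes when $0<s<c$, and so it stays in $S$. Since $S$ is closed, it contains $m+(P\cap\{y\le c\})$.

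Thus $P$ has a chord of length $L$ at height $y_0+c$. This forces $y_0=0$, and then $m=0$. Let $S'$ be the union of the chambers of $P$ that are not in $S$, and put $y_1=\min_{S'}y$. We have shown that $y_1\ge c$ and $0<y_1<\max_Py$.

Call a segment \emph{new} if it lies in $\partial S$ but not in $\partial P$, and \emph{lost} if it lies in $\partial P$ but not in $\partial S$. All these segments lie in $S'$, and
\begin{equation}\label{newlost}
f_w(S)=f_w(S)-f_w(P)=\sum_{\text{new}}\kappa-\sum_{\text{lost}}\kappa .
\end{equation}
We claim that there is a new segment $\eps_*$ with $y(\eps_*)=y_1$ whose type $D_*\ne B$ satisfies $h_{D_*}\ge c$, and even $h_{D_*}>y_1$ if some lost segment has $y(\eps)=y_1$.

If $S'$ has a horizontal segment at height $y_1$, then it is new and its type is the top side of $P$, which proves the claim. Otherwise, just above height $y_1$, the set $S'$ is a union of wedges. Each is bounded by two segments rising from height $y_1$, the left one having the smaller slope.

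Suppose that the left segment of some wedge is lost. Then the right one is new, since $\ell(y_1)>0$. Its type is a left side of slope greater than $x_-'(y_1)$, so $h_{D_*}>y_1$. A lost right segment is treated symmetrically.

If no wedge has a lost segment, take any wedge. The type of its left segment is a right side, and the type of its right segment is a left side of larger slope. By \eqref{slopes} one of these types satisfies $h_{D_*}\ge c$. It is not $B$, because $B$ is either horizontal or has $h_B<c$. This proves the claim.

The cost of $\eps_*$ lies in $\LL^+$ and has order $y_1+o_{D_*}\le y_1-c+\eta$. We check that all terms of \eqref{newlost} that come from a lost segment or have type $B$ are of strictly larger order.
\begin{itemize}
\item If $y(\eps)>y_1$, the order exceeds $y_1+(q+1)\eta-c-q\eta=y_1-c+\eta$.
\item If $\eps$ is lost and $y(\eps)=y_1$, its type has $h_D\le y_1<h_{D_*}$, so $o_D>o_{D_*}$.
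\item If $\eps$ is new of type $B$ and $y(\eps)=y_1$, then $B$ is not horizontal, since $S'$ has no point below height $y_1$. So $c>\eta$, and the order is $y_1>y_1-c+\eta$.
\end{itemize}
The remaining terms lie in $\LL^+$. Hence $\init_yf_w(S)\in\LL^+$.
\end{proof}

\begin{theorem}\label{existence}
Every polarized smooth projective toric surface carries a nonzero toric Ulrich bundle.
\end{theorem}

\begin{proof}
If $P$ has width one with respect to every $u_\rho$, it is the unit triangle or the unit square, and there is an Ulrich line bundle. So we may fix $\rho$ such that $P'=P\cap\{\langle z,u_\rho\rangle\ge1-a_\rho\}$ is a region.

Let $\mathcal M$ be the $\LL$-module of the tuples $\bigl((w(\eps))_{\eps\subset P},(f_w(S))_{S\ne P}\bigr)$, where $w$ runs over the weights with $f_w(P)=0$. Lemma \ref{tropical} gives condition (2) of Theorem \ref{emt}. For condition (1), lift the function of Lemma \ref{real} to a weight $w_1$ by assigning its values, as constants, to representatives of the $M$-orbits of cells. Let $w_0$ be a weight that is zero on chambers and has monomial values on segments. The weight
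\[
f_{w_0}(P)\,w_1-f_{w_1}(P)\,w_0
\]
satisfies the equation at $P$, and its value at $e^{-y}$ is a positive multiple of that of $w_1$. This gives (1).

By Theorem \ref{emt} there is a weight $w$ with $f_w(P)=0$ such that $w(\eps)\in\LL^+$ for $\eps\subset P$ and $f_w(S)\in\LL^+$ for $S\ne P$. Let $\gamma\subset P$ be a chamber, and let $S$ be the union of the other chambers of $P$. Then
\[
w(\gamma)=f_w(S)+\sum_{\eps\subset\gamma\cap\partial P}w(\eps)\in\LL^+ .
\]
Redefine $w$ to be zero on the cells that have no $M$-translate in $P$. Choose a monomial that occurs in $f_w(P')$, and let $\mu(\sigma)\ge0$ be its coefficient in $w(\sigma)$. The function $\mu$ has finite support. For all $m\in M$ and all regions $S$ it satisfies
\begin{equation}\label{hall}
f_\mu(S-m)\ge0,\qquad f_\mu(P-m)=0,\qquad f_\mu(P')>0 .
\end{equation}
For a fixed support these are finitely many homogeneous linear conditions with integer coefficients. So we may assume that $\mu$ takes values in $\ZZ_{\ge0}$.

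For a chamber or segment $\sigma$, choose a rational point $z$ in its relative interior and put
\[
\Theta_\sigma=\Oo_X\Bigl(\sum_\tau\lfloor\langle z,u_\tau\rangle\rfloor D_\tau\Bigr),
\]
where $\tau$ runs over the rays. These are the line bundles of Thomsen and Bondal \cite{Tho,Bon}. For $t\ge0$, the bundle $\Theta_\sigma(tH)$ is the round-down of a nef $\mathbb Q$-divisor, so it has no higher cohomology \cite[Theorem 9.3.5]{CLS}. Its sections have a basis consisting of the $\chi^m$ with $m\in M$ and $z+m\in tP$. Since $z\notin M$, the bundle $\Theta_\sigma$ is acyclic. The weights of $\mathrm H^0(\Theta_\sigma(H))$ are the $m$ with $\sigma\subset P-m$.

If $\eps\subset\gamma$, there is an equivariant inclusion $\Theta_\gamma\subseteq\Theta_\eps$. Consider the map
\[
\varphi:\ \Aa=\bigoplus_\gamma\Theta_\gamma^{\oplus\mu(\gamma)}\longrightarrow\Bb=\bigoplus_\eps\Theta_\eps^{\oplus\mu(\eps)}
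\]
whose entries are general scalar multiples of these inclusions, and zero when $\eps\not\subset\gamma$. In weight $m$, the map $\mathrm H^0(\varphi(H))$ is given by the submatrix of scalars indexed by the cells in $P-m$. By \eqref{hall} this matrix is square, and its pattern of nonzero entries satisfies Hall's condition. The pattern thus admits a perfect matching, and the determinant is a nonzero polynomial in the scalars. Only finitely many $m$ occur, so $\mathrm H^0(\varphi(H))$ is bijective.

On the other hand, $\varphi$ is not an isomorphism. Indeed, the dimensions of the weight-zero parts of $\mathrm H^0(\Bb(H-D_\rho))$ and $\mathrm H^0(\Aa(H-D_\rho))$ differ by $f_\mu(P')>0$.

Let $\mathcal C$ be the complex $\Aa(2H)\to\Bb(2H)$. It is not exact, and both $\mathcal C(-H)$ and $\mathcal C(-2H)$ have zero hypercohomology. Let $\pi:X\to\PP^2$ be a finite linear projection. Since $\Oo,\Oo(1),\Oo(2)$ is a full exceptional collection on $\PP^2$, the complex $\pi_*\mathcal C$ is quasi-isomorphic to a direct sum of shifts of $\Oo_{\PP^2}$. As $\pi_*$ is exact, the kernel and cokernel of $\varphi(2H)$ have trivial direct images. They are toric Ulrich bundles, and at least one of them is nonzero.
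\end{proof}

\section{Toric Ulrich-wildness}

\begin{proof}[Proof of Theorem \ref{ulrich}]
In view of Theorem \ref{main}, Propositions \ref{minimal} and \ref{veronese}, and Theorem \ref{existence}, it remains to show that a surface $(X,H)$ not of minimal degree is toric Ulrich-wild.

The divisor $K_X+H$ is nef. Otherwise the cone theorem gives an extremal rational curve $C$ with $-K_X\cdot C>H\cdot C\ge1$. Then $(X,H)$ is a scroll or $(\PP^2,\Oo(d))$ with $d\le2$, and these have minimal degree. As $H-K_X$ is effective, we get $H^2-K_X^2=(H+K_X)(H-K_X)\ge0$.

By Theorem \ref{existence} there is an irreducible toric Ulrich bundle $\Ee_0$. By Serre duality, $\Ee_1=\Ee_0^\vee(K_X+3H)$ is another. Put $\Ee=\Ee_0\oplus\Ee_1$ and $r=\rk\Ee$, so that $c_1(\Ee)=\frac r2(K_X+3H)$. Write $\mathrm{ch}(\Ee)=r\,e^{c_1(\Ee)/r}(1-\delta)$, where $\delta$ is a rational multiple of the class of a point. By Riemann--Roch, the equation $\chi(\Ee(-H))=0$ gives $\delta=1+\frac18(H^2-K_X^2)$. Therefore
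\[
\chi(\Ee\otimes\Ee^\vee)=r^2(1-2\delta)=-r^2\Bigl(1+\frac{H^2-K_X^2}4\Bigr)\le-r^2,
\]
and so $\dim\Ext^1(\Ee,\Ee)\ge\dim\End(\Ee)+r^2$.

The character twists of $\Ee_i$ are irreducible and pairwise non-isomorphic as toric bundles. Decomposing $\Hom(\Ee_i,\Ee_j)$ into weights and applying Schur's lemma gives $\dim\Hom(\Ee_i,\Ee_j)\le1$. Hence $\dim\End(\Ee)\le4\le r^2$. If both were equalities, $\Ee$ would be the sum of two copies of a line bundle, and $\chi(\Ee\otimes\Ee^\vee)$ would be positive. Thus $\dim\Ext^1(\Ee,\Ee)>2\dim\End(\Ee)$, and Proposition \ref{criterion} applies with $\Aa=\Bb=\Ee$.
\end{proof}

\begin{question}\label{open}
Is every toric-wild pair $(X,H)$ of dimension $n\ge3$ toric Ulrich-wild?
\end{question}

\begin{remark}
Section 3 answers Question \ref{open} positively for Veronese varieties and for varieties of minimal degree. In general we do not know whether a toric Ulrich bundle exists when $n\ge3$. The two-term complex in Theorem \ref{existence} makes two consecutive twists acyclic, whereas $n$ are needed.
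\end{remark}

\end{document}
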